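\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\paragraph#1{\vspace{0.25em}\noindent {\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\encl}{\mathrm{encl}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Gossip in a Changing Smartphone Peer-to-Peer Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study gossip in the {\em mobile telephone model} when the topology may be replaced in every round.
For $k$ tokens, $n$ nodes and one-bit advertisements, the best known bound in this setting is Newport's $O(kn)$, which does not improve with the connectivity of the network.
We give an explicit algorithm, using one-bit advertisements and private coins, that finishes in
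$O(k(\Delta^{1/3}/\alpha+\sqrt{\Delta/\alpha})\log^6 n)$ rounds,
where $\alpha$ is the vertex expansion and $\Delta$ is the maximum degree.
We also show that Newport's shared randomness algorithm finishes in $O(k\sqrt{n/\alpha})$ rounds.
We then prove that, for $n\geq \Delta^2/\alpha$, every algorithm needs $\Omega(k\sqrt{\Delta}+\Delta^{1/3}/(\alpha\log n))$ rounds, even with unbounded advertisements and shared randomness.
Up to logarithmic factors, gossip on changing expanders therefore takes $k\sqrt{\Delta}$ rounds,
and spreading one rumor takes $\Delta^{1/3}/\alpha$ rounds whenever $\alpha\leq\Delta^{-1/3}$.
The second result answers, for fully dynamic topologies, a question of Ghaffari and Newport.
\end{abstract}

\section{Introduction}

This paper proves new upper and lower bounds for gossip in the mobile telephone model of Ghaffari and Newport~\cite{GN}, in the case where the network changes in every round.

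\paragraph{Motivation.}
Phones that talk directly to nearby phones can form a network without any infrastructure.
The owners of these phones move, so an algorithm cannot count on a link being present twice.
Gossip on a fixed topology is well understood in this model: $\tilde O(k/\alpha)$ rounds suffice~\cite{N}, and $\Omega(k/\alpha)$ can be necessary~\cite{NWZ}.
(The tilde hides factors polylogarithmic in $n$.)
Much less is known about the price of mobility.
Ghaffari and Newport spread a single rumor in $\tilde O(\Delta^{1/\tau}/\alpha)$ rounds when each topology lasts $\tau$ rounds, and they ask whether the dependence on $\Delta$ is an artifact of their analysis~\cite{GN}.
We show that for $\tau=1$ a polynomial dependence is unavoidable, and that its exponent is $1/3$ when $\alpha$ is small.

\paragraph{The Mobile Telephone Model.}
In each round a node advertises a {\em tag} of $b$ bits, scans for its neighbors and their tags, and may propose a connection to one of them.
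A node takes part in at most one connection per round, and a connection carries $O(1)$ tokens.
The {\em stability factor} $\tau$ is the number of rounds for which a topology must persist.
As in~\cite{N}, the sequence of topologies is arbitrary but is fixed before the execution starts.

\begin{figure}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
{\bf Assumptions} & {\bf Algorithm} & {\bf Gossip Round Complexity}\\
\hline\hline
\multicolumn{3}{|c|}{Previous Upper Bounds~\cite{N}}\\
\hline
$b=0$, $\tau\geq1$ & BlindMatch & $O((k/\alpha)\Delta^2\log^2 n)$\\
$b=1$, $\tau\geq1$ & SharedBit* & $O(kn)$\\
$b=1$, $\tau\geq1$ & SimSharedBit** & $O(kn+(1/\alpha)\Delta^{1/\tau}\log^6 n)$\\
\hline\hline
\multicolumn{3}{|c|}{New Upper Bounds}\\
\hline
$b=1$, $\tau\geq1$ & OrderedSpread & $O(k(\Delta^{1/3}/\alpha+\sqrt{\Delta/\alpha})\log^6 n)$\\
$b=1$, $\tau\geq1$ & SharedBit* & $O(k\min\{\sqrt{n/\alpha},\,(\sqrt{\Delta}/\alpha)\log n\})$\\
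\hline\hline
\multicolumn{3}{|c|}{New Lower Bounds}\\
\hline
any $b$, $\tau=1$, $\alpha=\Omega(1)$ & any* & $\Omega(k\sqrt{\Delta})$\\
any $b$, $\tau=1$, $n\geq\Delta^2/\alpha$ & any* & $\Omega(\Delta^{1/3}/(\alpha\log n))$\\
\hline
\end{tabular}
\caption{{\bf Bounds for gossip on changing topologies.}
Upper bounds hold with probability at least $1-1/n$.
(*) May use shared randomness. (**) Relies on a generator that is shown to exist but is not constructed.}
\label{fig:results}
\end{figure}

\paragraph{Results.}
Figure~\ref{fig:results} lists our results, assuming that nodes know a polynomial upper bound on $n$.
Throughout the paper we write
\[ \Lambda=\frac{\Delta^{1/3}}{\alpha}+\sqrt{\frac{\Delta}{\alpha}}. \]

In Section~\ref{sec:rumor}, we prove that a simple push and pull process with one-bit tags spreads a rumor in $O(\Lambda\log^4 n)$ rounds.
This is the main technical step.
The best bound that follows from earlier work is $\tilde O(\sqrt\Delta/\alpha)$, obtained by applying a one-round matching lemma of~\cite{GN} in every round.
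To go below it, we follow the process over many rounds and use the fact that the topologies cannot react to its coins.

In Section~\ref{sec:gossip}, we use this process to build OrderedSpread, which solves gossip in $O(k\Lambda\log^6 n)$ rounds.
It needs no shared randomness, no pseudorandom generator, and no knowledge of $k$, $\alpha$ or $\Delta$.
For example, when $\Delta=1/\alpha=n^{1/3}$, all the bounds of~\cite{N} for $\tau=1$ are at least $kn$, a round-by-round analysis gives $\tilde O(kn^{1/2})$, and our bound is $\tilde O(kn^{4/9})$.
We also sharpen the analysis of the SharedBit algorithm of~\cite{N}.
Because $\alpha\geq 2/n$, the resulting $O(k\sqrt{n/\alpha})$ bound is never worse than $O(kn)$.

In Section~\ref{sec:lower}, we prove two lower bounds that apply to all algorithms.
The first is $\Omega(k\sqrt\Delta)$ on graphs of constant expansion.
It rules out $\tilde O(k/\alpha)$ gossip on changing topologies, and it matches our upper bounds for constant $\alpha$.
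In particular, the worst case over all changing expanders is $\Theta(k\sqrt n)$ with shared randomness.
The second is $\Omega(\Delta^{1/3}/(\alpha\log n))$, even for $k=1$.
It shows that the cost per token $\Lambda$ is optimal up to logarithmic factors whenever $\alpha\leq\Delta^{-1/3}$ and $n\geq\Delta^2/\alpha$.

Two gaps remain.
For $k=1$ and $\Delta^{-1/3}<\alpha<1$, our bounds differ by a factor of up to $\tilde O(\Delta^{1/12})$.
For large $k$ and small $\alpha$, we do not know whether tokens can be pipelined to beat $k\Lambda$.

\paragraph{Related Work.}
Gossip in this model was introduced by Newport~\cite{N}.
The later work known to us concerns fixed topologies.
Newport and Weaver~\cite{NW} showed that a simple random process takes $O((k/\alpha)\log^4 n)$ rounds with logarithmic tags.
Newport, Weaver and Zheng~\cite{NWZ} improved this to $O((k/\alpha)\log n\log^2\Delta)$.
Dinitz et al.~\cite{DHNW} came within logarithmic factors of the optimum on every fixed graph for $k=n$.
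Our analysis of SharedBit follows the amortization idea of~\cite{NW}, where a $\tilde O(\sqrt{n/\alpha})$ bound also appears for one rumor in an asynchronous model.

In the classical telephone model, Giakkoupis, Sauerwald and Stauffer~\cite{GSS} showed that vertex expansion controls rumor spreading on changing regular graphs if the sequence is fixed in advance, but not if it is chosen adaptively.
Augustine et al.~\cite{AALPR} studied token forwarding on sequences fixed in advance, without a limit on connections.
Pipelining is the central open question there as well.

We borrow several ideas.
Describing a structure by a small {\em fingerprint} comes from the container method~\cite{BMS,ST}, and our {\em nets} are a form of Kleinberg's detection sets~\cite{K}.
Hiding a useful edge among edges to a few popular nodes is the known square root obstacle for one-round matching~\cite{DNO}.
Our second lower bound uses indistinguishable neighbors in a graph without short cycles, in the style of Kuhn, Moscibroda and Wattenhofer~\cite{KMW}.
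It also uses a disposable buffer of logarithmic depth, similar to the one in~\cite{AALPR}.

\section{Model and Problem}

We use the model of~\cite{N}.
There is a set $V$ of $n\geq2$ nodes and a {\em dynamic graph} $G_1,G_2,\ldots$ of connected graphs on $V$, fixed before the execution.
Round $r$ has four steps.
First, each node chooses a tag.
Second, it learns the identifiers and tags of its neighbors in $G_r$.
Third, it may send a proposal to one neighbor.
Fourth, each node that sent no proposal and received at least one accepts one of them, chosen uniformly.
The two nodes are then connected, and may exchange $O(1)$ tokens and a polylogarithmic number of other bits.
Tags are thus chosen before the scan, as is explicit in~\cite{NW}. Only our lower bounds rely on this order.

\paragraph{Vertex Expansion and Maximum Degree.}
Let $N(v)$ be the neighbors of $v$ in the graph under discussion, and let $\partial X$ be the nodes outside $X$ that have a neighbor in $X$.
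A graph has {\em expansion at least $\alpha$} if $|\partial X|\geq\alpha|X|$ whenever $|X|\leq n/2$.
We assume that every $G_r$ has expansion at least $\alpha\in[2/n,1]$ and maximum degree at most $\Delta<n$.

A node set $C$ {\em covers} $R$ if it contains an endpoint of every edge between $R$ and $V\setminus R$.
Let $\encl(C)$, the set {\em enclosed} by $C$, be the union of $C$ and all components of $G-C$ with at most $n/2$ nodes.

\begin{lemma}\label{lem:encl}
In a graph with expansion at least $\alpha$, every $C$ satisfies $|\encl(C)|\leq5|C|/\alpha$.
If $C$ covers $R$ and $|R|\leq n/2$, then $R\subseteq\encl(C)$, and hence $|C|\geq\alpha|R|/5$.
\end{lemma}
\begin{proof}
Let $Y=\encl(C)\setminus C$. Any union of components of $G-C$ has its boundary in $C$.
If $|Y|\leq n/2$, this gives $|Y|\leq|C|/\alpha$.
Otherwise some union of components inside $Y$ has between $n/4$ and $n/2$ nodes: take one component of size at least $n/4$ if there is one, and add components greedily if not.
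Then $|Y|\leq n\leq4|C|/\alpha$.
For the second claim, a component of $G-C$ that meets $R$ lies inside $R$.
\end{proof}

\paragraph{The Gossip Problem.}
Nodes know a bound $N\geq n$ and have distinct identifiers in $[N]$.
Each of $k\leq n$ tokens starts at one node, and tokens can travel only over connections.
An algorithm {\em solves gossip in $f$ rounds} if, with probability at least $1-1/n$, every node holds every token after $f$ rounds.
{\em Rumor spreading} is the case $k=1$.

\paragraph{Probability Preliminaries.}
We use the inequality $1-e^{-x}\geq\min\{x,1\}/2$ for $x\geq0$.
For a sum $X$ of independent indicators with mean $\mu$, we use the Chernoff bounds $\Pr(X\leq\mu/2)\leq e^{-\mu/8}$ and $\Pr(X\geq L)\leq(e\mu/L)^L$.
We also need the negative association of bin loads.

\begin{theorem}[Dubhashi and Ranjan~\cite{DR}]\label{thm:na}
Throw balls into bins independently, each ball with its own distribution, and let $Y_i$ be the load of bin $i$.
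If the functions $g_i\geq0$ are all nondecreasing or all nonincreasing, then $\E\prod_i g_i(Y_i)\leq\prod_i\E g_i(Y_i)$.
\end{theorem}

\noindent Our balls are proposals. A node that makes no proposal throws its ball into a dummy bin.

\section{Rumor Spreading Subroutine}\label{sec:rumor}

Here we describe and analyze the subroutine behind our main algorithm.

\paragraph{The PushPull Subroutine.}
A node advertises $1$ if it is informed and $0$ otherwise.
In each round it flips a fair coin to become {\em active} or {\em passive}.
An active node proposes to a uniformly chosen neighbor with the opposite tag, if it has one.
Every connection informs a new node.
This is the PPUSH process of~\cite{GN} with pulls added.

\paragraph{Discussion: Fingerprints.}
An uninformed node $v$ usually fails to pull the rumor for one reason: it wastes its proposals on informed neighbors that are busy with other requests.
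If $v$ has fewer than $h$ busy neighbors, then any other informed neighbor serves it at rate about $1/h$.
If it has more, then pushes from the busy neighbors reach it at rate about $h/\Delta$.
Either way, a chance $\theta=h^2/\Delta$ of being informed should advance along an edge in about $h$ rounds.

The obstacle is correlation, since $v$ might have many busy neighbors exactly when a useful neighbor is informed.
We remove it by conditioning.
A slow execution has few busy nodes, and a $\tilde O(1/h)$ fraction of them determines which case applies to each node in each round.
Conditioning on this fingerprint costs $\tilde O(1/h)$ bits per informed node.
We can afford this when $1/h$ is at most about $\theta$, which is the source of the exponent $1/3$.

\paragraph{Analysis.}
We prove the following theorem.

\begin{theorem}\label{thm:rumor}
Started from any nonempty set of informed nodes, PushPull informs all nodes within $O(\Lambda\log^3 n\log N)$ rounds with probability at least $1-N^{-5}$, for any stability factor $\tau\geq1$.
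\end{theorem}

We begin with a single round. Let $I$ be the informed set.
For $v\notin I$ let $d_v=|N(v)\cap I|$.
Call $u\in I$ {\em busy} if $\sum_{v\in N(u)\setminus I}1/d_v>1$, and let $A$ be the set of busy nodes.
For $v\notin I$ define
\[ \lambda_v=\frac{d_v}{\Delta}+\frac{|(N(v)\cap I)\setminus A|}{d_v}, \]
with $\lambda_v=0$ if $d_v=0$.
Let $X(B)$ be the number of nodes of $B$ that become informed in the round. Fix $c=1/64$.

\begin{lemma}\label{lem:round}
For every $I$ and every $B\subseteq V$,
\[ \E e^{-X(V)}\leq e^{-c|A|}
\qquad\text{and}\qquad
\E e^{-X(B)}\leq\exp\Big(-c\sum_{v\in B\setminus I}\lambda_v\Big). \]
\end{lemma}
\begin{proof}
Let $\gamma=(1-1/e)/2$. If an event $F$ is independent of a node's coin, then averaging $e^{-\one[F\text{ and the node is passive}]}$ over that coin gives $1-\gamma\one[F]$.

Each passive busy node that receives a proposal informs a different node.
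A busy node receives a proposal with probability at least $1-e^{-1/2}\geq1/4$.
Averaging over the coins of informed nodes and applying Theorem~\ref{thm:na} gives $\E e^{-X(V)}\leq(1-\gamma/4)^{|A|}$, which proves the first claim.

For the second claim we may assume $B\cap I=\emptyset$.
A node $v\in B$ receives a proposal with probability at least $1-e^{-d_v/(2\Delta)}\geq d_v/(4\Delta)$, and it is then informed if it is passive. As above,
\begin{equation}\label{eq:push}
\E e^{-X(B)}\leq\exp\Big(-\frac{\gamma}{4}\sum_{v\in B}\frac{d_v}{\Delta}\Big).
\end{equation}
Next, for $u\in I\setminus A$, let $P_u$ be the event that $u$ receives a proposal from $B$, and let $O_u$ be the event that it receives none from outside $B$.
Put $x_u=\sum_{v\in N(u)\cap B}1/d_v\leq1$.
Then $\Pr(P_u)\geq x_u/4$, and $\Pr(O_u)\geq1/2$ by a union bound.
Each passive $u$ for which both events hold informs a different node of $B$.
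Apply Theorem~\ref{thm:na} to the proposals from $B$ with the others fixed, and then to the others. This gives
\begin{equation}\label{eq:pull}
\E e^{-X(B)}\leq\E\prod_{u\in I\setminus A}\big(1-\gamma\one[P_u]\one[O_u]\big)
\leq\prod_{u\in I\setminus A}\big(1-\gamma\Pr(P_u)\Pr(O_u)\big)
\leq\exp\Big(-\frac{\gamma}{8}\sum_{u\in I\setminus A}x_u\Big).
\end{equation}
The last sum equals the sum over $v\in B$ of the second term of $\lambda_v$.
The geometric mean of (\ref{eq:push}) and (\ref{eq:pull}) proves the claim, because $\gamma/16\geq c$.
\end{proof}

We now fix the parameters of the analysis. None of them is used by the algorithm. Let
\begin{gather*}
\beta=\min\Big\{\alpha,\frac1{48\ln n}\Big\},\qquad L=\lceil4\ln(4n)\rceil,\qquad
h=2L\max\{\sqrt{\beta\Delta},\Delta^{1/3}\},\\
\theta=\min\Big\{\frac12,\frac{h^2}{\Delta}\Big\},\qquad
T=\Big\lceil C_0\frac{h}{\beta}\ln n\Big\rceil,
\end{gather*}
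where $C_0\geq1$ is a large constant. Since $1/\beta=O((\log n)/\alpha)$, we have $T=O(\Lambda\log^3n)$.
Since $1/\theta\leq2+\Delta/h^2$, we also have
\begin{equation}\label{eq:params}
\beta\log n+\frac{\log^2n}{h}=O(\theta\log n).
\end{equation}

\begin{lemma}\label{lem:finger}
For every graph on $V$ and every $A\subseteq V$, there is a set $F\subseteq A$ with $|F|\leq4L|A|/h$ such that $H=\{v:|N(v)\cap F|\geq L\}$ has the following property.
Every node in $H$ has at least $h/8$ neighbors in $A$, and every node outside $H$ has fewer than $h$.
\end{lemma}
\begin{proof}
Put each node of $A$ into $F$ independently with probability $2L/h\leq1$.
A node with at least $h$ neighbors in $A$ misses $H$ with probability at most $e^{-L/4}$.
A node with fewer than $h/8$ joins $H$ with probability at most $(e/4)^L\leq e^{-L/4}$.
So the property fails with probability at most $ne^{-L/4}\leq1/4$.
By Markov's inequality, the size bound fails with probability at most $1/2$.
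\end{proof}

An {\em epoch} is an interval of $T$ rounds, which we number $1,\ldots,T$.
Fix an epoch that starts with informed set $S\neq\emptyset$ and uninformed set $U\neq\emptyset$, and let $m=\min\{|S|,|U|\}$.
The epoch {\em fails} if it informs fewer than $m/2$ new nodes.
We write $I_r$, $A_r$, $\lambda_v(r)$, $X_r$ and $\encl_r$ for the objects above in round $r$, where $I_r$ is the informed set at the start of that round.

\begin{definition}
A set $Z\subseteq U$ is a {\em net} if $Z\not\subseteq\encl_r(C)$ for every $r\in[T]$ and every $C\subseteq V$ with $|C|\leq\beta|U|/20$.
\end{definition}

The next lemma produces the event on which we condition. Its hidden constant, and that of Lemma~\ref{lem:potential}, does not depend on $C_0$.

\begin{lemma}\label{lem:event}
Suppose that $T<8m$ and that the epoch fails with probability more than $1/2$.
Then there are a fixed net $Z$, fixed sets $H_1,\ldots,H_T$, and an event $\mathcal E$ with $\ln(1/\Pr(\mathcal E))=O(\theta m\log n)$, such that in every execution in $\mathcal E$:
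\begin{enumerate}
\item[(a)] the epoch fails, and no node of $Z$ becomes informed;
\item[(b)] $\sum_r|A_r|\leq3m/c$;
\item[(c)] in each round $r$, nodes in $H_r$ have at least $h/8$ neighbors in $A_r$, and other nodes have fewer than $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
From $8/\beta\leq T<8m$ we get $\beta|U|\geq\beta m\geq1$ and $T<4n$.

By Lemma~\ref{lem:round}, $\exp\big(\sum_r(c|A_r|-X_r(V))\big)$ has expectation at most $1$, so it exceeds $e^2$ with probability less than $1/4$.
When it does not, and the epoch fails, we have $c\sum_r|A_r|\leq m/2+2\leq3m$.
So the event $\mathcal E_1$ that the epoch fails and (b) holds has probability at least $1/4$.

Independently of the execution, put each node of $U$ into $Z$ with probability $z=24\beta\ln n\leq1/2$.
Fix an execution in $\mathcal E_1$, and let $U'$ be its final uninformed set, so $|U'|\geq|U|/2$.
Then $\Pr(Z\subseteq U')\geq(1-z)^{m/2}\geq e^{-zm}$.
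Given $Z\subseteq U'$, the set $Z$ still contains each node of $U'$ independently with probability $z$.
If $|C|\leq\beta|U|/20$, then $|\encl_r(C)|\leq|U|/4$ by Lemma~\ref{lem:encl}.
So $Z\subseteq\encl_r(C)$ has conditional probability at most $e^{-z|U|/4}=n^{-6\beta|U|}$.
There are at most $4n(n+1)^{\beta|U|/20}\leq n^{4\beta|U|}$ pairs $(r,C)$, so $Z$ is a net with conditional probability at least $1/2$.
By averaging, there is a fixed net $Z$ for which the event $\mathcal E_2$ that (a) and (b) hold has probability at least $e^{-zm}/8$.

For each execution in $\mathcal E_2$, use Lemma~\ref{lem:finger} to choose a set $F_r\subseteq A_r$ in every round.
The {\em fingerprint} $(F_1,\ldots,F_T)$ is a subset of $V\times[T]$ of size at most $s=12Lm/(ch)$, so it takes at most $(nT+1)^s$ values.
Let $\mathcal E$ be the part of $\mathcal E_2$ on which it takes its most likely value.
Because the graphs are fixed, this value determines sets $H_r$ that satisfy (c). Finally,
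\[ \ln(1/\Pr(\mathcal E))\leq\ln8+zm+s\ln(nT+1)=O\Big(\beta m\log n+\frac{m\log^2n}{h}\Big), \]
which is $O(\theta m\log n)$ by (\ref{eq:params}).
\end{proof}

Under the hypotheses of Lemma~\ref{lem:event}, define
\[ p_v(r)=\Pr(v\in I_r\mid\mathcal E),\qquad
\Phi_r=\sum_{v\in U}\min\{p_v(r),\theta\},\qquad
\kappa=\frac{c\beta}{640h}. \]
The potential $\Phi_r$ grows exponentially, apart from a loss that is paid for by the probability of $\mathcal E$.

\begin{lemma}\label{lem:potential}
There are numbers $\epsilon_1,\ldots,\epsilon_T\geq0$ with sum $O(\theta m\log n)$ such that, for all $r\in[T]$,
\[ \Phi_{r+1}-\Phi_r\geq\kappa(\theta m+\Phi_r)-\epsilon_r. \]
\end{lemma}
\begin{proof}
Fix $r$. Write $f_v=\min\{p_v(r),\theta\}$ and $q_v=\Pr(v\in A_r\mid\mathcal E)$, and let
\[ y_v=\max\Big\{0,\ \max_{u\in N(v)}(f_u-q_u-f_v)\Big\}. \]
Note that $y_v\leq\theta-f_v$. In particular, $y_v=0$ for $v\in S$.

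{\em Step 1: the sum of the $y_v$ is large.}
For $0<\phi<\theta$, let $R_\phi=\{v:f_v>\phi\}$. This set contains $S$ and, by (a), avoids $Z$. It is covered by
\[ C_\phi=\{u:f_u-q_u\leq\phi<f_u\}\cup\{v:f_v\leq\phi<f_v+y_v\}. \]
Indeed, consider an edge $uv$ with $f_u>\phi\geq f_v$. If $u$ is not in the first set, then $f_v+y_v\geq f_u-q_u>\phi$, so $v$ is in the second.

If $|R_\phi|\leq n/2$, then Lemma~\ref{lem:encl} gives $|C_\phi|\geq\alpha|R_\phi|/5$.
Otherwise the same lemma, applied to the complement, gives $Z\subseteq V\setminus R_\phi\subseteq\encl_r(C_\phi)$, so $|C_\phi|>\beta|U|/20$ because $Z$ is a net.
In both cases $|C_\phi|\geq(\beta/40)(m+|R_\phi\cap U|)$.
Integrating over $\phi$ yields
\begin{equation}\label{eq:coarea}
\sum_vy_v+\E[\,|A_r|\mid\mathcal E]\geq\int_0^\theta|C_\phi|\,d\phi\geq\frac{\beta}{40}(\theta m+\Phi_r).
\end{equation}

{\em Step 2: each $y_v$ gives a rate.}
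Let $B_r=\{v\in U:p_v(r+1)\leq\theta\}$. This is a fixed set. We claim that every $v\in B_r$ satisfies
\begin{equation}\label{eq:rate}
\E\big[\one[v\notin I_r]\,\lambda_v(r)\mid\mathcal E\big]\geq\frac{y_v}{16h}.
\end{equation}
Here $f_v=p_v(r)\leq\theta\leq1/2$, and we may assume $y_v>0$.
Suppose $v\in H_r$. By (c), $\lambda_v(r)\geq h/(8\Delta)$ whenever $v$ is uninformed.
So the left side is at least $h/(16\Delta)\geq\theta/(16h)\geq y_v/(16h)$.
Suppose instead that $v\notin H_r$, and let $u$ attain the maximum in the definition of $y_v$.
With conditional probability at least $p_u(r)-q_u-p_v(r)\geq y_v$, node $u$ is informed and not busy while $v$ is uninformed.
By (c), $v$ has fewer than $h$ busy neighbors, so in that case $\lambda_v(r)\geq1/(h+1)$.
This proves (\ref{eq:rate}).

{\em Step 3: the rates are nearly realized.}
Define
\[ D_r=c\sum_{v\in B_r\setminus I_r}\lambda_v(r)-X_r(B_r),\qquad e_r=\max\{0,\E[D_r\mid\mathcal E]\}. \]
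Let $J$ be the fixed set of rounds with $e_r>0$, and let $M=\exp(\sum_{r\in J}D_r)$.
Lemma~\ref{lem:round}, applied round by round to the unconditioned process, gives $\E M\leq1$. By Jensen's inequality,
\begin{equation}\label{eq:loss}
\sum_re_r=\E[\ln M\mid\mathcal E]\leq\ln\E[M\mid\mathcal E]\leq\ln(1/\Pr(\mathcal E)).
\end{equation}

The nodes of $B_r$ together contribute exactly $\E[X_r(B_r)\mid\mathcal E]$ to $\Phi_{r+1}-\Phi_r$.
By (\ref{eq:rate}), this is at least $\frac{c}{16h}\sum_{v\in B_r}y_v-e_r$.
Each $v\in U\setminus B_r$ contributes $\theta-f_v\geq y_v$.
Combining these with (\ref{eq:coarea}) proves the stated inequality for $\epsilon_r=e_r+\frac{c}{16h}\E[\,|A_r|\mid\mathcal E]$.
The sum of the $\epsilon_r$ is $O(\theta m\log n)$ by (\ref{eq:loss}), property (b), and (\ref{eq:params}).
\end{proof}

\begin{lemma}\label{lem:epoch}
If $C_0$ is large enough, then an epoch fails with probability at most $1/2$.
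\end{lemma}
\begin{proof}
While some node is uninformed, each round informs a node with probability at least $1/4$.
To see this, fix an informed node with an uninformed neighbor. It suffices that this node is active and its target is passive.
The expected time to inform $m/2$ nodes is therefore at most $4m$, and Markov's inequality settles the case $T\geq8m$.

Suppose that $T<8m$ and that the claim is false, so that Lemma~\ref{lem:potential} applies.
Let $\Psi_r=\theta m+\Phi_r-\sum_{j\geq r}\epsilon_j$. Then $\Psi_1\geq-O(\theta m\log n)$, and
\[ \Psi_{r+1}-\Psi_r\geq\kappa(\theta m+\Phi_r)\geq\kappa\max\{\theta m,\Psi_r\}. \]
So $\Psi_r$ reaches $\theta m$ within $O((\log n)/\kappa)$ rounds, and afterwards grows by a factor of at least $1+\kappa$ per round.
Since $1/\theta\leq n$, it exceeds $m$ after $O((\log n)/\kappa)$ further rounds.
For large $C_0$ this happens within the epoch.
But (a) gives $\Phi_r\leq\sum_{v\in U}p_v(r)<m/2$, so $\Psi_r<m$ for all $r\leq T+1$. This is a contradiction.
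\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:rumor})]
Divide the execution into epochs.
An epoch that does not fail multiplies $|S|$ by at least $3/2$ if $|S|\leq n/2$, and at least halves $|U|$ otherwise.
So $O(\log n)$ such epochs inform every node.
Lemma~\ref{lem:epoch} holds whatever happened in earlier epochs.
By stochastic dominance and a Chernoff bound, $O(\log N)$ epochs suffice with probability at least $1-N^{-5}$.
\end{proof}

\section{Gossip with $b=1$ and $\tau\geq1$}\label{sec:gossip}

We now turn to $k$ tokens. We first give our main algorithm, which uses private coins, and then revisit SharedBit.

\subsection{Private Randomness}

\paragraph{The OrderedSpread Gossip Algorithm.}
Each node labels every token it starts with by its own identifier and a serial number.
The labels are distinct strings of $\ell=2\lceil\log_2N\rceil$ bits.
The nodes run $J=\lceil\log_2(64N)\rceil$ {\em instances}, and instance $j$ uses the rounds congruent to $j$ modulo $J$.
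In each instance, a node keeps a list of its {\em pending} tokens, initially all those it started with.

Instance $j$ groups its rounds into {\em slots} of $2^j$ rounds, and its slots into {\em stages} of $\ell+1$ slots.
Every slot is a fresh run of PushPull.
The first $\ell$ slots of a stage perform a binary search for the smallest pending label.
Each node starts the stage with an empty string $w$.
It starts each of these slots informed if it has a pending token whose label begins with $w0$.
At the end of the slot, it appends $0$ to $w$ if it is informed and $1$ otherwise.
In the last slot, a node with a pending token labeled $w$ removes that token from its list and spreads it as the rumor.
Nodes keep every token they receive in any instance.

\paragraph{Analysis.}
It is enough for one instance to have slots of the right length.

\begin{theorem}\label{thm:main}
OrderedSpread solves gossip in $O(k(\Delta^{1/3}/\alpha+\sqrt{\Delta/\alpha})\log^6N)$ rounds with tag length $b=1$ and private randomness, for any stability factor $\tau\geq1$.
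\end{theorem}
\begin{proof}
Each instance sees a fixed subsequence of the graphs, so Theorem~\ref{thm:rumor} applies to its slots.
PushPull also finishes within $64N$ rounds except with probability $e^{-2N}\leq N^{-5}$, because each round informs a node with probability at least $1/4$.
Let $T^*$ be the smaller of these two time bounds, and take the least $j\geq1$ with $2^j\geq T^*$. Then $j\leq J$.

The first $k$ stages of instance $j$ contain $k(\ell+1)\leq N^4$ slots.
With probability at least $1-1/N$, every one of them that starts with an informed node ends with all nodes informed.
A slot that starts with no informed node ends with none.
So in each stage all nodes compute the smallest pending label, and the token with that label reaches everyone.
These stages take $O(Jk\ell T^*)=O(k\Lambda\log^6N)$ rounds in total.
\end{proof}

\subsection{Shared Randomness}

\paragraph{The SharedBit Gossip Algorithm.}
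We recall the algorithm of~\cite[Section 5.1]{N}.
In each round every token is given a fresh shared random bit, and a node advertises the parity of the bits of its tokens.
Nodes with equal token sets advertise the same bit, and nodes with different sets advertise different bits with probability $1/2$.
A node with tag $1$ proposes to a uniformly chosen neighbor with tag $0$.
Two connected nodes run the transfer subroutine of~\cite[Section 3]{N}.
Except with an arbitrarily small inverse polynomial probability, it delivers a token held by exactly one of them to the other.

\paragraph{Analysis.}
We weight each transfer so that every round earns constant weight with constant probability.

\begin{theorem}\label{thm:shared}
SharedBit solves gossip in $O(k\min\{\sqrt{n/\alpha},(\sqrt\Delta/\alpha)\log n\})$ rounds with tag length $b=1$ and shared randomness, for any stability factor $\tau\geq1$.
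\end{theorem}
\begin{proof}
The claimed time is polynomial in $n$, so by a union bound we may analyze the process in which transfers never fail.
Let $\psi(x)=\max\{\sqrt x,x/\sqrt\Delta\}$. This function is increasing, and $\psi(ax)\leq a\psi(x)$ for $a\geq1$.
Order the transfers within a round arbitrarily.
A transfer that raises the number of holders of a token from $j$ to $j+1$ has weight $1/\psi(\alpha\min\{j,n-j\})$.
The total weight of all transfers is at most
\[ 2k\sum_{1\leq j\leq n/2}\frac1{\psi(\alpha j)}=O\Big(k\min\Big\{\sqrt{n/\alpha},\ \frac{\sqrt\Delta}{\alpha}\log n\Big\}\Big). \]

Consider a round that starts before gossip is solved.
Let token $i$ have $n_i$ holders, and let $s=\max_i\min\{n_i,n-n_i\}$.
The number of holders of a token at most doubles in a round, so every transfer in this round has weight at least $1/\psi(2\alpha s)$.
Take a token that attains $s$.
By Lemma~\ref{lem:encl} and K\H{o}nig's theorem, a matching of at least $\alpha s/5$ edges joins its holders to the other nodes.
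By Markov's inequality, with probability at least $1/3$, at least a quarter of these edges have endpoints with different tags.
Fix such tags, and let $\mu\geq\alpha s/20$ be the number of these edges.
Call their endpoints with tag $1$ the {\em senders}, and let $Y\geq1$ be the number of nodes that receive a proposal from a sender.

Put $D=\min\{\mu,\Delta\}$, so that $\psi(\mu)=\mu/\sqrt D$.
If half of the senders have at most $\sqrt D$ neighbors with tag $0$, then counting proposals along the matching gives $\E Y\geq\mu/(2\sqrt D)$.
Otherwise at least $\mu/2$ senders have more than $\sqrt D$ such neighbors.
Let $x_v$ be the expected number of proposals that $v$ receives from those senders.
Then $x_v\leq D/\sqrt D=\sqrt D$, so
\[ \E Y\geq\sum_v\frac{\min\{x_v,1\}}{2}\geq\sum_v\frac{x_v}{2\sqrt D}\geq\frac{\mu}{4\sqrt D}. \]
Theorem~\ref{thm:na} gives $\E Y^2\leq\E Y+(\E Y)^2\leq2(\E Y)^2$.
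By the Paley--Zygmund inequality, $Y\geq\E Y/2\geq\psi(\mu)/8$ with probability at least $1/8$.

Each node counted by $Y$ takes part in a different transfer, of weight at least $1/\psi(40\mu)\geq1/(40\psi(\mu))$.
So, whatever the history, the round earns weight at least $1/320$ with probability at least $1/24$.
The claimed time bound is $\Omega(\log n)$, so a Chernoff bound completes the proof.
\end{proof}

\section{Lower Bounds with $b\geq0$ and $\tau=1$}\label{sec:lower}

The bounds in this section hold for every tag length, with shared randomness, and even if nodes know $n$, $k$, $\alpha$ and $\Delta$.
In each proof we choose a random dynamic graph, independently of the algorithm's coins, on which the algorithm fails with probability at least $1/2$.
By averaging, the same is true of some fixed dynamic graph.

\paragraph{Preliminaries.}
There are constants $d_0$ and $\alpha_0\in(0,1]$ such that for every $W\geq2$ some graph on $W$ nodes has maximum degree at most $d_0$ and expansion at least $\alpha_0$ (see~\cite{HLW}).
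We call such a graph an {\em expander}. Below, $\Delta_0$ is a sufficiently large constant.

\begin{lemma}\label{lem:hang}
Suppose the nodes of $G$ are divided into $W$ connected parts, each of size between $2n/(3W)$ and $s$.
Suppose each part has a {\em root}, and $G$ contains an expander on the roots.
Then $G$ has expansion at least $\alpha_0/(30s)$.
\end{lemma}
\begin{proof}
Let $|X|\leq n/2$. Suppose $X$ contains $f$ parts entirely and splits $g$ others.
Then $|X|\leq(f+g)s$ and $f\leq3W/4$.
Every split part meets $\partial X$.
In the expander, the boundary of the roots of the $f$ full parts covers this set of roots and its complement.
By Lemma~\ref{lem:encl}, it has at least $\alpha_0\min\{f,W-f\}/5\geq\alpha_0f/15$ nodes.
Each of these roots is either in $\partial X$ or in a split part, so its part meets $\partial X$.
Hence $|\partial X|\geq\max\{g,\alpha_0f/15\}\geq\alpha_0(f+g)/30$.
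\end{proof}

\subsection{Many Tokens}

Our first construction allows few connections of any kind.

\begin{theorem}\label{thm:lb1}
For every algorithm, every $k\leq n$ and every $\Delta_0\leq\Delta<n$, there is a dynamic graph with maximum degree at most $\Delta$ and expansion at least $\alpha_0/60$ on which, with probability at least $1/2$, gossip takes $\Omega(k\sqrt\Delta)$ rounds.
\end{theorem}
\begin{proof}
Let $q=\lfloor\sqrt\Delta/2\rfloor$ and $B=\lfloor n/(q^2+q)\rfloor$.
We build a template on $n$ {\em positions}.
Of these, $Bq$ are {\em hubs} and the rest are {\em ordinary}.
Place an expander on the ordinary positions, and divide them evenly into $B$ blocks, whose sizes then lie between $q^2$ and $4q^2$.
Give each block $q$ hubs, each adjacent to the whole block.
All degrees are at most $\Delta$.
Pair each hub with a different position of its block, and let the other ordinary positions be singleton parts.
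Lemma~\ref{lem:hang} with $s=2$ gives the claimed expansion.

In every round, assign the nodes to positions by a fresh uniform bijection.
Fix the history, the tags, and the nodes' random bits for the round.
The proposal made from an ordinary position is determined by its occupant and by the set of neighboring nodes.
Given these, the neighbors are assigned uniformly to the adjacent positions.
There are at least $q$ adjacent positions, and at most $d_0$ are ordinary.
So the proposal goes to an ordinary position with probability at most $d_0/q$.
At most $Bq\leq n/q$ connections involve a hub.
The expected number of connections in a round is therefore $O(n/\sqrt\Delta)$.
Gossip needs $\Omega(kn)$ connections, and Markov's inequality completes the proof.
\end{proof}

\subsection{A Single Token}

\paragraph{Discussion: Decoys.}
Hubs alone cannot stop a sparse set of informed nodes, because a node that sees only one informed neighbor will pull from it.
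We therefore also give each node {\em decoy} neighbors, which look the same as its useful neighbor up to distance two.
Decoys and hubs may become informed, so we use them once and then discard them.
With degree about $t^3$, we can slow the rumor by a factor of $t$ while discarding an $O(1/t)$ fraction of the nodes involved per round.

\paragraph{The Gadget.}
Fix an integer $t\geq2$. We first define a bipartite graph $\Gamma_0$ with two identical sides.
Each side has $t^3$ {\em real} positions in $t$ groups of size $t^2$, has $t^2$ {\em decoys} in $t$ groups of size $t$, and has $t^2-t$ {\em hubs}.
Every position is adjacent to its copy on the other side.
A hub is also adjacent to all real positions on the other side.
A decoy in group $i$ is also adjacent to the real positions in group $i$ on the other side.
Real positions and decoys thus have the same degree $t^2+1$, and hubs have degree $t^3+1$.

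Next we remove the $4$-cycles.
Each side has at most $2t^3$ positions, so we can identify it with a subset of $\mathbb Z_p$ for a prime $p\leq4t^3$.
Replace every position $x$ by $p$ positions $(x,i)$ of the same type, for $i\in\mathbb Z_p$.
Join $(x,i)$ on the left to $(y,j)$ on the right when $x$ and $y$ are adjacent in $\Gamma_0$ and $j=i+xy$.
A $4$-cycle would give $(x-x')(y-y')=0$ with $x\neq x'$ and $y\neq y'$, which is impossible.
The new graph has $w_0\leq8t^6$ positions per side.

For a multiple $W$ of $w_0$, the {\em gadget} consists of $W/w_0$ disjoint copies of this graph.
It has a perfect matching, and at most a $2/t$ fraction of each side is not real.
Each real position has $t$ decoy neighbors and exactly one real neighbor, its {\em twin}.

\paragraph{The Dynamic Graph.}
Let $\ell=\lceil\log_2n\rceil+13$, and assume $n\geq12\ell W$.
At all times the nodes are divided into a fixed set of $W$ {\em roots}, {\em layers} $B_0,\ldots,B_\ell$ of $W$ nodes each, a {\em dump}, and a {\em pool}.
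All tokens start at a root, and all nodes other than the roots start in the pool.

In every round, the roots form an expander and are perfectly matched to $B_0$.
Each pair of consecutive layers is joined by a gadget.
The two layers are assigned to its two sides by uniform bijections, independently for each side, gadget and round.
The dump is arranged in $W$ possibly empty paths of nearly equal length, one hanging from each root.
The pool hangs from $B_\ell$ in the same way.

Rounds are grouped into {\em phases} of $t$ rounds.
At the start of a phase, all current layers move to the dump, and new layers are taken from the pool.
After each round, every node that held a decoy or hub position in some gadget moves to the dump, and a pool node takes its place in the layer.
A phase uses at most $(\ell+1)W+t\cdot2\ell\cdot2W/t\leq6\ell W$ pool nodes.
We run $\lfloor n/(12\ell W)\rfloor$ phases, after which the pool is still nonempty. From then on the last graph is repeated.

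\paragraph{Analysis.}
Call a node {\em informed} if it holds any token.

\begin{theorem}\label{thm:lb2}
There is a constant $c_1>0$ such that the following holds for $\Delta\geq\Delta_0$, $\alpha\leq c_1/\log n$ and $n\geq\Delta^2/\alpha$.
For every algorithm and every $k\geq1$, there is a dynamic graph with maximum degree at most $\Delta$ and expansion at least $\alpha$ on which, with probability at least $1/2$, gossip takes $\Omega(\Delta^{1/3}/(\alpha\log n))$ rounds.
\end{theorem}

The key property is that a node rarely finds its twin, whatever the tags say.

\begin{lemma}\label{lem:twin}
Fix the history before a round, a gadget, and a node $x$ in one of its two layers.
With probability at most $3/t$, node $x$ connects through this gadget to a node in a real position.
\end{lemma}
\begin{proof}
Fix the tags, all random bits used for proposing and accepting in this round, and the assignments in the other gadgets.
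Node $x$ gets a position that is not real with probability at most $2/t$.
Condition instead on its getting a given real position.

The gadget is bipartite and has no $4$-cycles, so the paths of length at most two from this position form a tree.
Say that $x$ {\em selects} $y$ if it proposes to $y$ or accepts a proposal from $y$. It selects at most one node.
Its selection depends only on its own neighbor set and on the neighbor sets of its neighbors.
For a neighbor of $x$ outside this gadget, that set is already fixed.
So the selected node is a function of the tree labeled by its occupants, up to isomorphism.

The twin and the $t$ adjacent decoys each have $t^2$ children in the tree.
Exchanging the subtree of the twin with that of a decoy preserves the distribution of the labeling and does not change the selected node.
The occupants of these $t+1$ positions are therefore selected with equal probability, which is at most $1/(t+1)$.
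\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:lb2})]
Take $t=\lfloor(\Delta/3)^{1/3}\rfloor$. All degrees are at most $2(t^3+1)+d_0+2\leq\Delta$, and $w_0\leq\Delta^2\leq\alpha n$.
Let $W$ be the least multiple of $w_0$ with $W\geq60\alpha n/\alpha_0$.
Then $W=O(\alpha n)$, and $n\geq12\ell W$ if $c_1$ is small enough.
The perfect matchings and the hanging paths divide the nodes into $W$ connected parts, one per root, with sizes within $2$ of $n/W$.
By Lemma~\ref{lem:hang}, the expansion is at least $\alpha_0W/(60n)\geq\alpha$.

A {\em breach} occurs if $B_\ell$ contains an informed node at the start of a round.
Until the first breach, the pool is uninformed.
Consider a phase that starts before any breach.
For $1\leq j\leq\ell$, let $Y_j$ be the number of informed nodes in $B_j$ at the start of a round. Set $Y_0=W$ and $Y_{\ell+1}=0$.
A node that becomes informed and then stays in $B_j$, for $j\geq1$, held a real position and connected to an informed node of an adjacent layer.
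By Lemma~\ref{lem:twin}, the expected increase of $Y_j$ in a round before a breach is at most $(3/t)(Y_{j-1}+Y_{j+1})$.

So $\sum_{j=0}^{\ell}2^jY_j$, frozen at the first breach, grows in expectation by a factor of at most $1+8/t$ per round.
It equals $W$ at the start of the phase, and it is at least $2^\ell$ at a breach.
The phase therefore has a breach with probability at most $e^8W/2^\ell\leq W/(2n)$.
There are fewer than $n/W$ phases, so with probability at least $1/2$ there is no breach.
In that case the pool is still uninformed after $t\lfloor n/(12\ell W)\rfloor=\Omega(\Delta^{1/3}/(\alpha\log n))$ rounds.
\end{proof}

For $\alpha>c_1/\log n$, the bound of Theorem~\ref{thm:lb2} is $O(\Delta^{1/3})$, so Theorem~\ref{thm:lb1} already implies it.
Also, $\sqrt{\Delta/\alpha}\leq\Delta^{1/3}/\alpha$ exactly when $\alpha\leq\Delta^{-1/3}$.
Together with Theorem~\ref{thm:main}, this gives our final statement.

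\begin{corollary}
Let $\tau=1$, $b\geq1$, $\Delta\geq\Delta_0$, $\alpha\leq\alpha_0/60$ and $n\geq\Delta^2/\alpha$, with $N$ polynomial in $n$.
The worst-case round complexity of gossip is $\Omega(k\sqrt\Delta+\Delta^{1/3}/(\alpha\log n))$ and $O(k\Lambda\log^6n)$.
In particular, it is $\tilde\Theta(k\sqrt\Delta)$ for every $k$ when $1/\alpha$ is polylogarithmic, and it is $\tilde\Theta(\Delta^{1/3}/\alpha)$ for polylogarithmic $k$ when $\alpha\leq\Delta^{-1/3}$.
\end{corollary}

\end{document}
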